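# Altruistic matchings of Poisson points exist in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A matching of infinitely many points is *altruistic*, or $\infty$-minimal, if no finite rearrangement shortens the longest edge that it changes. Holroyd, Janson and Wästlund asked whether Poisson points in $\mathbb R^d$, $d\ge2$, admit such a matching, and singled out the case of two colours in the plane. We show that the answer is yes in every dimension, for one colour and for two.

For two colours and $d\ge3$, and for one colour, the matching can be taken isometry-invariant, and its edge lengths have the optimal tail $\exp(-ct^d)$. For two colours in the plane, we construct for each $\varepsilon>0$ a matching in which the edge at $x$ has length $O(|x|^\varepsilon)$ as $|x|\to\infty$.

The matchings are limits of finite cyclically monotone couplings. The main task is to show that no point ends up matched to infinity, which we do by counting points in level sets of a dual potential. In the plane, this count shows that the large-scale displacement is the rotated gradient of an infinity harmonic function.

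**Keywords:** Bottleneck matching; cyclical monotonicity; infinity Laplacian; optimal transport; Poisson process.

## 1. Introduction

### 1.1. General motivation

Let $R$ and $B$ be independent Poisson processes of intensity one on $\mathbb R^d$, whose points are called red and blue. Every perfect matching of $R$ to $B$ has infinite total cost, so optimality has to be defined locally. For $0<\gamma<\infty$, a perfect matching is *$\gamma$-minimal* if each finite set of its edges minimizes the sum of the $\gamma$th powers of the lengths, among all perfect matchings of the same points.

The limit $\gamma\to\infty$ gives the following notion, due to Holroyd, Janson and Wästlund (2022). A perfect matching is *altruistic* if, for each finite set of its edges, the list of lengths in decreasing order is lexicographically minimal among all perfect matchings of the same points. The same definition applies to *one-colour* matchings, in which the points of $R$ are paired with each other.

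Altruistic matchings are the infinite-volume version of bottleneck matchings. Their existence is delicate for two reasons. The bottleneck cost of the whole configuration is infinite, because there are arbitrarily large empty balls. Moreover, an altruistic matching will lengthen any number of edges in order to shorten a single longer one. A rare defect far away might therefore make the edges near the origin long.

### 1.2. Related work, reservoirs, proper limits

On the line, the altruistic matchings were classified by Holroyd, Janson and Wästlund (2022). In higher dimensions they proved the following result, which we quote for positive exponents.

**Theorem 1.1** (Holroyd, Janson and Wästlund, 2022, Theorem 7). *A translation-invariant $\gamma$-minimal perfect matching exists for one colour if $d\ge2$ and $\gamma<\infty$. It exists for two colours if $d\ge3$ and $\gamma<\infty$, or if $d=2$ and $\gamma<1$.*

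They asked whether any minimal matching, invariant or not, exists in the remaining cases. They named $\gamma=\infty$ with two colours in the plane as one of two particularly interesting cases. For finite $\gamma$, a bound on the mean cost controls a typical edge. For $\gamma=\infty$ no such bound is available.

Two further lines of work are close to ours.

(i) For finitely many points, the order of the longest edge in a bottleneck matching was found by Leighton and Shor (1989) and by Shor and Yukich (1991). Cheng, Otto, Palmieri and Wachtel (2026) study a geometrically linear approximation of this min-max problem. At unit density the longest edge diverges with the number of points, so its size gives no local compactness.

(ii) For finite exponents, matching problems have been analysed by linearization, following Caracciolo, Lucibello, Parisi and Sicuro (2014) and Ambrosio, Stra and Trevisan (2019). See Armegioiu, Goldman, Grotto and Trevisan (2026) for all finite exponents $\gamma\ge1$ in the plane. For the quadratic cost, Goldman, Huesmann and Otto (2018) constructed a locally optimal planar coupling of Lebesgue measure and a Poisson process after removing a divergent shift. Huesmann, Mattesini and Otto (2023) showed that there is no stationary ergodic $\gamma$-minimal two-colour matching in the plane for $1<\gamma<\infty$.

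We take the notions of zero-coupling and properness from Reber, Sabourin, Segers and de Valk (2026), who extend the theorem of McCann (1995) to measures with infinite mass near the origin. They truncate the measures and pass to the limit, keeping cyclical monotonicity in place of a finite cost. The limit is a *zero-coupling*, which may exchange mass with a reservoir at the origin. They show that it is *proper*, meaning that it draws no mass from the reservoir, by a counting argument: otherwise monotonicity would confine the partners of some set to a set of smaller mass.

Our argument has a similar outline, with the reservoir at the boundary of a box or at infinity. Their theorems concern the quadratic cost and are not used directly.

**Example 1.2.** Properness can fail in our setting. Take $n$ uniform points of each colour in $[0,n]$. The altruistic matching pairs them in order, so a typical edge has length of order $\sqrt n$. Seen from a uniform location, the matchings converge to the empty matching.

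### 1.3. Problem statement and main results

We answer three questions, which together cover all cases with $\gamma=\infty$ left open by Theorem 1.1.

- **(Q1) The plane.** Is there an altruistic two-colour matching when $d=2$?
- **(Q2) Higher dimensions.** Is there one when $d\ge3$, and can it be invariant?
- **(Q3) One colour.** Is there an invariant altruistic one-colour matching when $d\ge2$?

Write $M(x)$ for the partner of $x$ in a matching $M$. A random matching is *isometry-invariant* if its joint law with the points is invariant under all isometries of $\mathbb R^d$.

**Theorem 1.3** (The plane). *Let $d=2$. Almost surely, for every $\varepsilon>0$ there are an altruistic perfect matching $M$ of $R$ to $B$ and a finite constant $C$ such that*
$$|x-M(x)|\le C(1+|x|)^\varepsilon,\qquad x\in R\cup B .$$

**Theorem 1.4** (Higher dimensions). *Let $d\ge3$. There is an isometry-invariant altruistic perfect matching $M$ of $R$ to $B$ such that*
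$$\mathbb E\,\#\{x\in R\cap[0,1]^d:\ |x-M(x)|>t\}\le Ce^{-ct^d},\qquad t\ge0, \tag{1.1}$$
*where $c,C>0$ depend only on $d$.*

**Theorem 1.5** (One colour). *Let $d\ge2$. There is an isometry-invariant altruistic perfect one-colour matching of $R$ that satisfies* (1.1).

The power $t^d$ in (1.1) is optimal, since a ball of radius $t$ is empty with probability $\exp(-c't^d)$. Invariant matchings with this tail, but with no minimality requirement, were constructed by Holroyd, Pemantle, Peres and Schramm (2009). Theorem 1.3 makes no claim of invariance; see Section 5.

### 1.4. Outline of the paper

Section 2 treats limits of finite matchings and the level sets of their potentials. Section 3 proves Theorems 1.4 and 1.5, and Section 4 proves Theorem 1.3. Each of these sections gives its statements first and its proofs afterwards. Section 5 lists what remains open. Appendix A states the published results that we use, and Appendix B proves a coarse-graining estimate.

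### 1.5. Notation

The open ball with centre $x$ and radius $\rho$ is $\mathbb B(x,\rho)$. We write $|A|$ for Lebesgue measure, $\#A$ for cardinality, and $|e|=|b-r|$ for the length of an edge $e=(r,b)$. The numbers of red and blue points in a region $A$ are $R(A)$ and $B(A)$. A *dyadic* number is one of $1,2,4,\dots$. The positive constants $c$ and $C$ may change from line to line.

Two sites of $\mathbb Z^d$ are *adjacent* if their distance in the maximum norm is one, and connectedness refers to this adjacency. They are *nearest neighbours* if their Euclidean distance is one.

Almost surely, distinct pairs of Poisson points are at distinct distances. We assume this throughout.

## 2. Zero-couplings and level sets of potentials

### 2.1. Monotonicity and stability

Consider the following condition on a set of pairs: for all finitely many pairs $(x_1,y_1),\dots,(x_k,y_k)$ in the set, with $y_{k+1}=y_1$,
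$$\max_i|x_i-y_i|\le\max_i|x_i-y_{i+1}|. \tag{2.1}$$
This is the infinite cyclical monotonicity of Champion, De Pascale and Juutinen (2008). For a one-colour matching, we require it for distinct edges, each taken in either orientation.

**Lemma 2.1.** *A perfect matching is altruistic if and only if it satisfies* (2.1).

Condition (2.1) passes to limits. The next lemma therefore reduces Theorems 1.4 and 1.5 to a tail bound in finite volume. Put $\Lambda_n=[-2^n,2^n]^d$. Let $X=R\cup B$ in the two-colour case and $X=R$ in the one-colour case.

**Lemma 2.2** (Stability). *Let $M_n$ be a random partial matching of $X\cap\Lambda_n$ that satisfies* (2.1). *Call a point $t$-bad if it is unmatched or its edge is longer than $t$. Suppose that*
$$\limsup_{n\to\infty}\ |\Lambda_n|^{-1}\,\mathbb E\,\#\{t\text{-bad points of }X\cap\Lambda_n\}\le p(t),$$
*where $p(t)\to0$ as $t\to\infty$. Then there is an isometry-invariant altruistic perfect matching in which the points with an edge longer than $t$ have intensity at most $p(t)$.*

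### 2.2. Zero-couplings and cuts

**Definition 2.3** (Zero-couplings). Let $\mu$ and $\nu$ be measures with finite supports $R'\subset R$ and $B'\subset B$. Let $Z$ be a closed set, possibly empty, that is disjoint from $R'\cup B'$. A *zero-coupling with reservoir $Z$* is a finitely supported measure $\pi$ on
$$\big((R'\cup Z)\times(B'\cup Z)\big)\setminus(Z\times Z)$$
whose marginals, restricted to the complement of $Z$, are $\mu$ and $\nu$. The pairs in its support are its *edges*. It is *$\gamma$-optimal* if it minimizes $\sum\pi(r,b)|b-r|^\gamma$.

Each point of $Z$ counts as both red and blue. The *lengths of the problem* are the numbers $|b-r|$ for $(r,b)\in R'\times B'$ and, if $Z\neq\varnothing$, the numbers $\operatorname{dist}(x,Z)$ for $x\in R'\cup B'$, listed with multiplicity. Every edge of an optimal zero-coupling has one of these lengths. We call $\gamma$ *separating* if the $\gamma$th power of each length exceeds twice the sum of the $\gamma$th powers of all smaller lengths. Every sufficiently large $\gamma$ is separating.

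The next lemma shows that a single long edge forces a wide gap across the whole configuration.

**Lemma 2.4** (Cuts). *Let $e$ be an edge of a $\gamma$-optimal zero-coupling. Let $h>0$ be such that the $\gamma$th powers of the lengths smaller than $h$ sum to less than $|e|^\gamma$. Then the points of $R'\cup B'\cup Z$ can be labelled positive or negative, with a single label on $Z$, so that the following hold.*

*(a) The red end of $e$ is negative and its blue end is positive.*

*(b) Every positive blue point is at distance at least $h$ from every negative red point.*

*(c) An edge with a positive red end has a positive blue end.*

*If $\gamma$ is separating, then in addition no edge $(r,b)$ has both of the following properties.*

*(d$_+$) Either $r$ is positive, or some positive blue point $b'$ satisfies $|b'-r|<|b-r|$.*

*(d$_-$) Either $b$ is negative, or some negative red point $r'$ satisfies $|b-r'|<|b-r|$.*

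### Proofs

*Proof of Lemma 2.1.* Consider two different perfect matchings of a finite set. Since distances are distinct, the lexicographically larger one is the one that contains the longest edge of their symmetric difference. The symmetric difference is a union of alternating cycles. Hence a matching can be improved exactly when it contains the longest edge of some finite alternating cycle, that is, when (2.1) fails. ∎

*Proof of Lemma 2.2.* Translate the points and $M_n$ by $-U_n$, where $U_n$ is independent and uniform on $\Lambda_n$. The translated points are still Poisson. Regard the matching as a point process on $\mathbb R^d\times\mathbb R^d$. The resulting laws are tight in the vague topology. A fixed translation changes them by $o(1)$ in total variation, so every subsequential limit is translation-invariant.

By Skorokhod's representation we may assume almost sure convergence along a subsequence. The limiting point process is simple, so the limit $M$ of the matchings is a partial matching. It satisfies (2.1).

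Suppose that a point is $t$-bad for $M$. Then its approximants are eventually $t$-bad, since edges of length at most $t$ would accumulate at an edge of $M$ of length at most $t$. By Fatou's lemma, the $t$-bad points of $M$ have intensity at most $p(t)$. Letting $t\to\infty$ shows that $M$ is perfect, and Lemma 2.1 shows that it is altruistic. Applying an independent uniformly distributed orthogonal map gives isometry invariance. ∎

*Proof of Lemma 2.4.* By linear programming duality, there is a function $u$ on $R'\cup B'\cup Z$, vanishing on $Z$, such that
$$u(b)-u(r)\le|b-r|^\gamma \tag{2.2}$$
for all red $r$ and blue $b$, with equality on the edges.

Write $e=(r_e,b_e)$. The interval $[u(r_e),u(b_e))$ has size $|e|^\gamma$. Now consider the intervals $[u(r),u(b))$ with $|b-r|<h$. Those that involve a given point $x$ and the reservoir depend only on $x$, and have size at most $\operatorname{dist}(x,Z)^\gamma$. By (2.2) and the choice of $h$, the union of all these intervals has measure less than $|e|^\gamma$.

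Choose $\tau\in[u(r_e),u(b_e))$ outside this union, and call $x$ positive if $u(x)>\tau$. Then (a) and (b) hold by construction. Property (c) holds because $u(b)\ge u(r)$ on edges.

Let $\gamma$ be separating, let $(r,b)$ be an edge of length $\ell$, and put
$$\bar u=u(r)+\ell^\gamma/2=u(b)-\ell^\gamma/2 .$$
If $|b'-r|<\ell$, then $u(b')-u(r)$ is either zero or at most the $\gamma$th power of a length smaller than $\ell$. In both cases $u(b')<\bar u$. Hence (d$_+$) implies $\bar u>\tau$. In the same way, (d$_-$) implies $\bar u<\tau$. ∎

## 3. Invariant altruistic matchings

Let $\mu$ and $\nu$ be the counting measures on $R\cap\Lambda_n$ and $B\cap\Lambda_n$, and let $Z$ be the complement of the interior of $\Lambda_n$. Almost surely the lengths of this problem are distinct.

Fix a separating $\gamma$. The transportation polytope has integer vertices, so there is a $\gamma$-optimal zero-coupling $\pi_n$ in which each Poisson point of $\Lambda_n$ has exactly one edge. It is unique, because different sets of lengths have different costs. Its edges between Poisson points form a partial matching $M_n$. This matching satisfies (2.1), since otherwise a cyclic exchange would lower the cost.

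For a dyadic $s\le2^n$, tile $\mathbb R^d$ by the cubes $s(q+[0,1]^d)$, $q\in\mathbb Z^d$, which we identify with their indices. We also identify a set of cubes with its union.

**Proposition 3.1** (A long edge produces a contour). *Let $d\ge2$ and let $s$ be dyadic. Let $e$ be an edge of $\pi_n$ with $3\sqrt d\,s\le|e|<6\sqrt d\,s$. Then there are finite sets of cubes $\Gamma_0\subset\Gamma$ and $A$ with the following properties, where $\beta>0$ depends only on $d$.*

*(a) The set $\Gamma$ is connected and meets the segment $e$, and $\#\Gamma_0\ge\beta\,\#\Gamma$.*

*(b) If two cubes are adjacent and exactly one of them is in $A$, then both are in $\Gamma$.*

*(c) Either $R(\Gamma_0)\le B(A)-R(A)$ or $B(\Gamma_0)\le R(A)-B(A)$.*

Property (c) says that the colour imbalance in $A$ is comparable to the number of points in a layer of thickness $s$ around its boundary. For $d\ge3$ this is very unlikely.

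**Proposition 3.2** (Properness). *Let $d\ge3$. For every $n$, every unit cube $W$ and every $t\ge0$, the probability that some Poisson point in $W$ has a $\pi_n$-edge longer than $t$ is at most $Ce^{-ct^d}$. The constants depend only on $d$.*

For one colour a local argument suffices.

**Lemma 3.3.** *Let a partial one-colour matching satisfy* (2.1), *and let $\{x,y\}$ be an edge with length $\ell$ and midpoint $z$. Then $\mathbb B(z,\ell/20)$ contains at most $N_d$ matched points, where $N_d$ depends only on $d$.*

### Proofs

*Proof of Proposition 3.1.* Since $|e|\le2^{n+1}\sqrt d$, we have $s\le2^n$, so $\Lambda_n$ is a union of cubes. Call these cubes *inner* and the others *outer*. Almost surely each Poisson point lies in the interior of a cube. An endpoint of an edge on $\partial\Lambda_n$ is assigned to an outer cube that contains it.

*Step 1: the contour.* Apply Lemma 2.4 with $h=|e|$. For a cube $q$, put

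- $f(q)=1$ if the interior of $q$ contains a positive blue point;
- $f(q)=-1$ if the interior of $q$ contains a negative red point;
- $f(q)=0$ otherwise.

Since $2\sqrt d\,s<|e|$, Lemma 2.4(b) shows that $f$ is well defined and never takes opposite signs on adjacent cubes. On the outer cubes $f$ is constant and equal to the sign of the reservoir.

Put $K=\lceil2\sqrt d\rceil+2$. Call a cube *mixed* if it is within distance $K$ of a zero of $f$, in the maximum norm on $\mathbb Z^d$. Along $e$, the function $f$ passes from $-1$ to $1$, so it vanishes on some cube that meets $e$. Let $\Gamma$ be the connected component of that cube in the set of mixed cubes, and let $\Gamma_0=\{q\in\Gamma:f(q)=0\}$. Then (a) holds with $\beta=(2K+1)^{-d}$.

*Step 2: erasing the other contours.* We use a cycle-space argument of the kind found in Timár (2013). For adjacent cubes put $F(q,q')=f(q')-f(q)$ if both lie in $\Gamma$, and $F(q,q')=0$ otherwise.

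Consider three pairwise adjacent cubes. If $f$ is not constant on them, it vanishes on one of them. All three are then mixed, so either all or none of them lie in $\Gamma$. Hence $F$ sums to zero around every triangle. Triangles generate the cycles of the adjacency graph, so $F(q,q')=g(q')-g(q)$ for some function $g$.

Call a cube a *border* cube if it is outside $\Gamma$ and adjacent to $\Gamma$. A border cube is not mixed. Therefore $f$ is constant and nonzero on all cubes within distance $K$ of it. In particular, $f$ and $g$ have the same increments on every adjacent pair that meets $\Gamma$.

We normalize $g$ so that $g=f$ on $\Gamma$ and on the border cubes. On each component of the complement of $\Gamma$, the function $g$ is constant and equal to $\pm1$. Thus $\{g=0\}=\Gamma_0$. The outer cubes form a connected set on which $f$ is constant, so $g$ is constant there as well.

*Step 3: every edge $(r,b)$ has $g=-1$ on the cube of $r$, or $g=1$ on the cube of $b$.* Suppose instead that $g\ge0$ on the cube of $r$ and $g\le0$ on the cube of $b$. We show that (d$_+$) holds.

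This is clear if $r$ is positive, so assume that $r$ is negative. Then $f=-1$ on its cube. That cube therefore lies outside $\Gamma$, in a component on which $g=1$. The cube of $b$ is not in this component. Hence the segment $[r,b]$ meets a border cube $q$ with $f(q)=1$, at a point $x$ say.

The cube $q$ contains a positive blue point, so
$$|x-r|\ge|e|-\sqrt d\,s\ge2\sqrt d\,s .$$
Let $y\in[r,x]$ be at distance $2\sqrt d\,s$ from $x$. A cube containing $y$ is within distance $K$ of $q$, so it contains a positive blue point $b'$. We have
$$|b'-r|\le|y-r|+\sqrt d\,s<|x-r|\le|b-r| ,$$
which proves (d$_+$). Exchanging colours and signs proves (d$_-$). This contradicts Lemma 2.4.

*Step 4: counting.* Suppose that $g=-1$ on the outer cubes, and put $A=\{g=1\}$. This is a set of inner cubes, and (b) holds because $g$ changes only within $\Gamma$. By Step 3, every red point in $A\cup\Gamma_0$ is matched to a blue point in $A$. Hence $R(A)+R(\Gamma_0)\le B(A)$.

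If $g=1$ on the outer cubes, take $A=\{g=-1\}$ and exchange the colours. ∎

*Proof of Proposition 3.2.* We may assume that $t$ is large. An edge longer than $t$ satisfies the hypothesis of Proposition 3.1 for some dyadic $s>t/(6\sqrt d)$. Fix such an $s$ and put $v=s^d$. If the edge has an endpoint in $W$, then $\Gamma$ contains one of a bounded number of cubes near $W$.

There are at most $e^{Cm}$ choices of $(\Gamma,\Gamma_0)$ with $\#\Gamma=m$. For each choice, a Poisson tail bound gives
$$\mathbb P\big(\min\{R(\Gamma_0),B(\Gamma_0)\}<\beta mv/2\big)\le2e^{-cmv}.$$
For large $v$, these probabilities sum over all $m$ and all choices to at most $Ce^{-cv}$.

Outside this event, Proposition 3.1(c) gives $|B(A)-R(A)|\ge\beta mv/2$. By Proposition 3.1(b) and Lemma B.1, the probability that such a set $A$ exists is at most $Ce^{-cv}$. Summing over dyadic $s>t/(6\sqrt d)$ completes the proof. ∎

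*Proof of Theorem 1.4.* By Proposition 3.2 and the Cauchy–Schwarz inequality, the expected number of Poisson points in a unit cube with a $\pi_n$-edge longer than $t$ is at most $Ce^{-ct^d}$. Any other point left unmatched by $M_n$ lies within distance $t$ of $\partial\Lambda_n$. The expected number of these points is $o(|\Lambda_n|)$. Lemma 2.2 now applies with $p(t)=Ce^{-ct^d}$. ∎

*Proof of Lemma 3.3.* Let $a\in\mathbb B(z,\ell/20)$ have partner $a'$. Since $|a-x|<\ell$, condition (2.1) forces $|a'-y|\ge\ell$. Hence $|a'-z|\ge\ell/2$.

Let $a_1,a_2$ be two such points and put $\rho_i=|a_i'-z|$, with $\rho_1\ge\rho_2$. Suppose that the unit vectors $(a_i'-z)/\rho_i$ are within distance $1/4$ of each other. Then
$$|a_1'-a_2'|\le\rho_1-\tfrac34\rho_2<\rho_1-\ell/20\le|a_1-a_1'| .$$
Also $|a_1-a_2|<\ell/10<|a_1-a_1'|$. These two inequalities contradict (2.1). The unit vectors are therefore $1/4$-separated, which bounds their number. ∎

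*Proof of Theorem 1.5.* Among the matchings of $R\cap\Lambda_n$ with at most one unmatched point, let $M_n$ be the lexicographically minimal one. It satisfies (2.1).

Suppose that a point in a given unit cube has an edge of length $\ell>t$, with $t$ large. Let $s$ be dyadic with $\ell/(50\sqrt d)<s\le\ell/(25\sqrt d)$. The cube of side $s$ containing the midpoint of the edge lies in $\Lambda_n$. By Lemma 3.3 it contains at most $N_d+1$ points.

For each $s$ there are boundedly many candidates for this cube. Each has so few points with probability at most $Ce^{-s^d/2}$. Summing over $s$ gives the bound $Ce^{-ct^d}$. We conclude by the Cauchy–Schwarz inequality and Lemma 2.2. ∎

## 4. Altruistic matchings in the plane

From now on $d=2$, where the estimate of Appendix B is not available. We obtain compactness in another way. We shift the blue box relative to the red box, and choose the shift so that the edges near the origin stay short.

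Put $Q_L=[-L,L]^2$. Apart from the distinctness of distances, the next lemma is the only probabilistic input.

**Lemma 4.1.** *Almost surely, the following hold for all large dyadic $L$, all $z\in\mathbb Z^2$ with $|z|\le L$, and $X\in\{R,B\}$.*

*(a) The number of points of $X$ in $Q_L+z$ is $4L^2(1+\theta)$, with $|\theta|\le(\log L)/L$.*

*(b) The uniform distributions on $X\cap(Q_L+z)$ and on $Q_L+z$ have a coupling that moves no point by more than $\log L$.*

Fix a configuration with these properties. Let $L$ be large and dyadic, and let $\mu_L$ be the counting measure on $R\cap Q_L$. For $z\in\mathbb Z^2$, let $\nu_{L,z}$ be the multiple of the counting measure on $B\cap(Q_L+z)$ that has the same mass as $\mu_L$. For $a\in\mathbb R^2$ with $|a|\le\sqrt L$, interpolate by
$$\nu_{L,a}=\sum_{z\in\mathbb Z^2}(1-|a_1-z_1|)_+\,(1-|a_2-z_2|)_+\ \nu_{L,z}.$$
On $Q_{L/2}$, the measure $\nu_{L,a}$ is $\kappa$ times the counting measure on $B$, where $|\kappa-1|\le3(\log L)/L$.

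Let $\Pi(L,a)$ be the set of $\gamma$-optimal couplings of $\mu_L$ and $\nu_{L,a}$, with $\gamma=L$ and empty reservoir. The problem has $O(L^4)$ lengths, and $L^4(1-L^{-1/2})^L\to0$. For large $L$, Lemma 2.4(a)–(c) therefore applies to every edge $e$ with
$$h=(1-L^{-1/2})\,|e| . \tag{4.1}$$

**Lemma 4.2** (The largest scale). *Let $L$ be large and $\pi\in\Pi(L,a)$. Every edge of $\pi$ has length at most $|a|+4\log L$, and*
$$\sum\pi(r,b)\,|b-r-a|^2\le CL^2(|a|+\log L)\log L .$$

To describe the smaller scales, fix a smooth function $\chi_0\ge0$ with compact support and integral one. For a coupling $\pi$, define the mean displacement at scale $s$ by
$$m(s)=s^{-2}\sum\pi(r,b)\,\chi_0(r/s)\,(b-r).$$
Let $H(s)$ be the greatest length of an edge with an endpoint in $\mathbb B(0,s)$. Fix $0<\varepsilon<\min(\alpha,1/2)$, where $\alpha$ is the exponent in Theorem A.3.

**Proposition 4.3** (Large-scale limits). *Let $s_n$ and $L_n$ be dyadic, with $s_n\to\infty$ and $L_n/s_n\to\infty$. Let $\pi_n\in\Pi(L_n,a_n)$, and suppose that its function $H_n$ satisfies $H_n(s)\le s^\varepsilon$ for all dyadic $s\ge s_n$. Then, along a subsequence, there is $v\in\mathbb R^2$ such that*
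$$s_n^{-\varepsilon}m_n(s_n)\to v,\qquad s_n^{-\varepsilon}m_n(s_n/2)\to v,\qquad\limsup_n s_n^{-\varepsilon}H_n(s_n/2)\le|v| .$$

Thus the mean displacement changes little from one scale to the next, and it controls even the longest edge. The following quantitative form is obtained by compactness, in the manner of Avellaneda and Lin (1987).

**Corollary 4.4.** *For every $\eta>0$ there are dyadic numbers $K$ and $s_0$ with the following property. Let $s\ge s_0$ and $L\ge Ks$ be dyadic, and let $\pi\in\Pi(L,a)$. If $H(s')\le(s')^\varepsilon$ for all dyadic $s'\ge s$, then*
$$|m(s)-m(s/2)|\le\eta s^\varepsilon\qquad\text{and}\qquad H(s/2)\le|m(s)|+\eta s^\varepsilon .$$

It remains to choose the shift $a$ so that it cancels the changes in mean displacement accumulated over all scales.

**Proposition 4.5** (Choice of the shift). *There is an integer $k_0$ such that, for every large dyadic $L$, some $a$ and some $\pi\in\Pi(L,a)$ satisfy $H(2^k)\le2^{\varepsilon k}$ for all $k\ge k_0$.*

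### Proofs

*Proof of Lemma 4.1.* For given $L$ and $z$, property (a) fails with probability at most $2\exp(-c\log^2L)$. Given (a), Theorem A.2 shows that (b) fails with probability $O(L^{-4})$. Sum over the $O(L^2)$ values of $z$ and apply the Borel–Cantelli lemma. ∎

*Proof of Lemma 4.2.* Glue the couplings of Lemma 4.1(b) to the translation by $z$, and average over $z$ with the weights that define $\nu_{L,a}$. This gives a coupling $\pi'$ of $\mu_L$ and $\nu_{L,a}$ whose edges all satisfy $|b-r-a|\le3\log L$.

Apply Lemma 2.4 to an edge $e$ of $\pi$. By parts (a) and (c), the positive blue points have strictly more mass than the positive red points. So $\pi'$ must join some negative red point to some positive blue point. Part (b) and (4.1) give
$$(1-L^{-1/2})\,|e|\le|a|+3\log L .$$
Since $|a|\le\sqrt L$, the first claim follows.

The couplings $\pi$ and $\pi'$ have the same mean displacement, which is within $3\log L$ of $a$. The $\pi$-average of $|b-r-a|^2$ is therefore at most
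$$(|a|+4\log L)^2-|a|^2+6|a|\log L .$$
The total mass is $O(L^2)$, so the second claim follows. ∎

*Proof of Proposition 4.3.* We mostly omit the index $n$. Put $J=s^\varepsilon$ and $\delta=2\log s$, so that $\delta\ll J\ll s$. Note that $\kappa=1+O(\delta/s)$.

A *test function* is a smooth $\chi\ge0$ with compact support, and we write $\chi_s=\chi(\cdot/s)$. Implied constants may depend on $\chi$. By hypothesis, every edge with an endpoint in the support of $\chi_s$ has length $O(J)$.

Apply Lemma 4.1 to a square $Q_{K's}$ containing this support, where $K'$ is a fixed dyadic number. For $X\in\{R,B\}$, every $1$-Lipschitz function $D$ and every level $t$, we obtain
$$\begin{aligned}
\sum_{x\in X,\ D(x)\ge t}\chi_s(x)&\le\int_{\{D\ge t-\delta\}}\chi_s+O(s\delta),\\
\sum_{x\in X,\ D(x)>t}\chi_s(x)&\ge\int_{\{D>t+\delta\}}\chi_s-O(s\delta).
\end{aligned} \tag{4.2}$$
In particular, $\sum_{x\in X}\chi_s(x)=\int\chi_s+O(s\delta)$.

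*Step 1: the limiting displacement field.* Consider the vector measures
$$j_n=\frac1{Js^2}\sum\pi_n(r,b)\,(b-r)\,\mathrm{Dirac}_{r/s}.$$
They are locally bounded, so along a subsequence they converge vaguely to a limit $j$. We fix this subsequence.

Let $\lambda(x)$ be the largest $\ell$ for which, along a further subsequence, there are edges $(r_n,b_n)$ with $r_n/s\to x$ and $|b_n-r_n|/J\to\ell$. The set of all such pairs $(x,\ell)$ is closed, and $\ell\le(2+2|x|)^\varepsilon$. Hence $\lambda$ is well defined and upper semicontinuous.

The measures $s^{-2}\sum_{r\in R}\mathrm{Dirac}_{r/s}$ converge to Lebesgue measure. It follows that $j$ is a function, and that
$$|j(x)|\le\lambda(x)\le(2+2|x|)^\varepsilon\qquad\text{for almost every }x. \tag{4.3}$$

By Taylor's formula,
$$\kappa\sum_{b\in B}\chi_s(b)-\sum_{r\in R}\chi_s(r)=\sum\pi_n(r,b)\big(\chi_s(b)-\chi_s(r)\big)=Js\int\nabla\chi\cdot\mathrm dj_n+O(J^2).$$
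The left side is $O(s\delta)=o(Js)$. Hence $\operatorname{div}j=0$. We can therefore write
$$j=\nabla^\perp\psi=(-\partial_2\psi,\ \partial_1\psi)$$
for a locally Lipschitz function $\psi$ on $\mathbb R^2$.

*Step 2: the inequality given by a cut.* Fix $x_0$ with $\ell=\lambda(x_0)>0$. Pass to a further subsequence with edges $e_n$ that realize this value. Label the points by Lemma 2.4, with $h=(\ell+o(1))J$ as in (4.1).

Let $\sigma$ be the indicator function of the positive points, and let $D$ be the distance to the set of negative red points. Put
$$\varphi=\min\Big\{1,\ \frac{(D-\delta)_+}{h-2\delta}\Big\},\qquad\varphi_n(x)=\varphi(sx).$$
Write $\sigma j_n$ for the part of $j_n$ that comes from positive red points. Since $\sigma(b)\ge\sigma(r)$ on edges,
$$\begin{aligned}
\kappa\sum_{b}\sigma(b)\chi_s(b)-\sum_r\sigma(r)\chi_s(r)
&\ge\sum\pi_n(r,b)\,\sigma(r)\big(\chi_s(b)-\chi_s(r)\big)\\
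&=Js\int\nabla\chi\cdot\mathrm d(\sigma j_n)+O(J^2).
\end{aligned} \tag{4.4}$$

The positive blue points lie in $\{D\ge h\}$, and the red points in $\{D>0\}$ are positive. By (4.2), the left side of (4.4) is at most
$$-\int_{\{\delta<D<h-\delta\}}\chi_s+O(s\delta)\ \le\ -(h-2\delta)\,s\int\chi\,|\nabla\varphi_n|+O(s\delta).$$
Dividing by $Js$ gives
$$(\ell+o(1))\int\chi\,|\nabla\varphi_n|\le-\int\nabla\chi\cdot\mathrm d(\sigma j_n)+o(1). \tag{4.5}$$
The right side is bounded. Along a subsequence, $\varphi_n$ therefore converges in $L^1_{\rm loc}$ to a function $\varphi_\infty$, and $|\nabla\varphi_n|\,\mathrm dx$ converges vaguely to a measure $\omega$.

We claim that $\sigma j_n\to\varphi_\infty j$. Couple the red points $r$ with uniformly distributed points $y$ as in Lemma 4.1(b). If $\sigma(r)=0$, then $D(y)\le\delta$ and $\varphi(y)=0$. Thus $\sigma(r)\ge\varphi(y)$ under this coupling. On the other hand, (4.4) and the first line of (4.2) give
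$$\sum_r\sigma(r)\chi_s(r)\le\int\varphi\,\chi_s+O(Js).$$
Hence the mean of $\chi_s(y)\,|\sigma(r)-\varphi(y)|$ under the coupling tends to zero. For every continuous $\zeta$ we deduce that
$$\limsup_n\ s^{-2}\sum_r\chi_s(r)\,|\sigma(r)-\zeta(r/s)|\le\int\chi\,|\varphi_\infty-\zeta| .$$
The edges have length $O(J)$, so the claim follows by approximating $\varphi_\infty$ by $\zeta$ in $L^1_{\rm loc}$.

Passing to the limit in (4.5), we obtain
$$\ell\int\chi\,\mathrm d\omega\le-\int\varphi_\infty\,j\cdot\nabla\chi . \tag{4.6}$$
By mollification, this holds for every Lipschitz $\chi\ge0$ with compact support.

*Step 3: the point $x_0$ lies in the support of $\omega$.* Suppose that $\omega$ vanishes on the closure of $\mathbb B(x_0,2\rho)$. Then
$$\int_{\mathbb B(sx_0,2\rho s)}|\nabla\varphi|=o(s). \tag{4.7}$$
Choose $C_0\ge1$ such that $h\le C_0J$ and all edges with an endpoint in $\mathbb B(sx_0,2\rho s)$ have length at most $C_0J$. Consider circles centred at $sx_0$ with radii in $[\rho s/2,\rho s]$, spaced $10C_0J$ apart. There are at least $cs/J$ of them.

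Suppose that one of these circles has a point $x$ such that $\mathbb B(x,2C_0J)$ contains points of both signs. By Lemma 2.4(c), the ball $\mathbb B(x,3C_0J)$ then contains a positive blue point and a negative red point. So $\varphi$ takes both values $0$ and $1$ there. Its Lipschitz constant is $O(1/J)$, so the Poincaré inequality gives
$$\int_{\mathbb B(x,4C_0J)}|\nabla\varphi|\ge cJ .$$
These balls are disjoint for different circles. By (4.7), for large $n$ some circle has no such point $x$. By Lemma 4.1(b), every ball of radius $J$ centred on this circle contains a Poisson point. Moving along the circle, we see that all Poisson points at distance less than $2C_0J$ from it have the same sign.

Suppose that this sign is negative. Let $A$ be the set of positive blue points inside the circle. It contains the blue end of $e_n$, so it is not empty. Every red point at distance less than $h$ from $A$ is positive and lies inside the circle, and all its partners belong to $A$. The number of these red points is therefore at most $\kappa\,\#A$.

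Write $A^t$ for the closed $t$-neighbourhood of $A$. By Lemma 4.1, the last bound implies
$$|A^{h-2\delta}|\le\big(1+O(\delta/s)\big)\,|A^\delta| .$$
But $|A^\delta|=O(s^2)$, so the Brunn–Minkowski inequality gives
$$|A^{h-2\delta}|\ge(1+cJ/s)\,|A^\delta| .$$
This is a contradiction, because $\delta\ll J$. If the common sign is positive, apply the same argument to the negative red points inside the circle.

*Step 4: the function $\psi$ is absolutely minimizing.* Let $w$ be a Lipschitz function on $\mathbb R^2$, and let $\chi\ge0$ be Lipschitz with compact support. Since $\nabla^\perp w$ is divergence-free,
$$-\int\varphi_\infty\,\nabla^\perp w\cdot\nabla\chi=\lim_n\int\chi\,\nabla^\perp w\cdot\nabla\varphi_n\le\operatorname{Lip}(w)\int\chi\,\mathrm d\omega . \tag{4.8}$$

Let $V$ be bounded and open. Let $w$ extend $\psi|_{\partial V}$ to $\mathbb R^2$ with the same Lipschitz constant, and take $\chi=|\psi-w|\,\mathbf 1_V$. Almost everywhere $\nabla\chi$ is parallel to $\nabla(\psi-w)$, so
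$$j\cdot\nabla\chi=\nabla^\perp w\cdot\nabla\chi .$$
If $\chi(x_0)>0$, then $\int\chi\,\mathrm d\omega>0$ by Step 3. Inequalities (4.6) and (4.8) then give $\lambda(x_0)\le\operatorname{Lip}(w)$.

The point $x_0$ was arbitrary subject to $\lambda(x_0)>0$, and $\psi$ does not depend on it. By (4.3), we conclude that $|\nabla\psi|\le\operatorname{Lip}(w)$ almost everywhere on $V\cap\{\psi\ne w\}$. On the set $\{\psi=w\}$ the two gradients agree almost everywhere. The function equal to $\psi$ on $V$ and to $w$ elsewhere thus has Lipschitz constant $\operatorname{Lip}(w)$. Hence $\operatorname{Lip}(\psi|_{\overline V})=\operatorname{Lip}(\psi|_{\partial V})$, as required.

*Step 5: conclusion.* By Theorem A.3 and (4.3), for all $\rho\ge\max(1,2|x|)$,
$$|\nabla\psi(x)-\nabla\psi(0)|\le C|x|^\alpha\rho^{\varepsilon-\alpha}.$$
Letting $\rho\to\infty$ shows that $j$ is a constant vector $v$. The two limits for $m_n$ now follow from the vague convergence of $j_n$.

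Finally, apply (4.6) and (4.8) with $w=\psi$ and a test function that is positive at $x_0$. This gives $\lambda(x_0)\le|v|$ for every $x_0$. By the definition of $\lambda$, the bound on $H_n(s_n/2)$ follows. ∎

*Proof of Corollary 4.4.* If the statement failed for some $\eta$, there would be counterexamples with $s_n\to\infty$ and $L_n/s_n\to\infty$. They would contradict Proposition 4.3. ∎

*Proof of Proposition 4.5.* Put $T_k=2^{\varepsilon k}$ and $\eta=(1-2^{-\varepsilon})/8$, so that
$$\sum_{i\le k}\eta T_i\le T_k/8 . \tag{4.9}$$
Take $K$ and $s_0=2^{k_0}$ from Corollary 4.4, and write $L=K2^N$.

*Step 1: a fixed point.* Given $a$ and $\pi$, put $m_k=m(2^k)$ for $k_0\le k\le N$, and put $m_{N+1}=a$. Let $P_k$ be the nearest-point projection onto the closed disc of radius $\eta T_k$ about the origin. Define
$$\Phi(a,\pi)=\sum_{k=k_0+1}^{N+1}P_k(m_k-m_{k-1}).$$
This map is continuous. By (4.9), it takes values in the closed disc $\mathcal D$ of radius $T_N/4$. This radius is at most $\sqrt L$.

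Let $\mathcal S$ be the simplex of nonnegative measures on $(R\cap Q_L)\times(B\cap Q_{2L})$ with the same mass as $\mu_L$. For $a\in\mathcal D$, the set $\Pi(L,a)\subset\mathcal S$ is nonempty and convex.

The correspondence $a\mapsto\Pi(L,a)$ has closed graph. Indeed, the marginals depend continuously on $a$, and the support of a limit is eventually contained in the supports of its approximants. The limit is therefore cyclically monotone for the cost $|b-r|^L$, and hence optimal.

Apply Kakutani's fixed point theorem to $(a,\pi)\mapsto\{\Phi(a,\pi)\}\times\Pi(L,a)$ on $\mathcal D\times\mathcal S$. We obtain $a$ and $\pi\in\Pi(L,a)$ with $a=\Phi(a,\pi)$.

*Step 2: the projections are inactive.* We show by downward induction on $k\in\{k_0,\dots,N\}$ that
$$H(2^i)\le T_i\ \text{ for all }i\ge k,\qquad m_k=\sum_{i=k_0+1}^{k}P_i(m_i-m_{i-1}). \tag{4.10}$$

Let $N$ be large. By Lemma 4.2, all edges have length at most $T_N/4+4\log L\le T_N$. The same lemma, the Cauchy–Schwarz inequality and (4.2) give
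$$|m_N-a|\le CK\,(T_N\log L)^{1/2}+C\,T_N\,2^{-N}\log L\le\eta T_{N+1}.$$
So the last term of $\Phi(a,\pi)$ equals $a-m_N$. The identity $a=\Phi(a,\pi)$ now gives (4.10) for $k=N$.

Suppose that (4.10) holds for some $k>k_0$. Then $|m_k|\le T_k/8$ by (4.9). Corollary 4.4 gives
$$|m_k-m_{k-1}|\le\eta T_k,\qquad H(2^{k-1})\le T_k/8+\eta T_k\le T_{k-1}.$$
The first bound shows that $P_k(m_k-m_{k-1})=m_k-m_{k-1}$. Together with the second, this proves (4.10) for $k-1$. The case $k=k_0$ is the proposition. ∎

*Proof of Theorem 1.3.* It suffices to treat $\varepsilon<\min(\alpha,1/2)$. Let $\pi_L$ be the couplings given by Proposition 4.5. Uniformly in $L$, every edge at a point $x$ has length at most
$$\big(\max\{2^{k_0},2|x|\}\big)^\varepsilon . \tag{4.11}$$

Along a subsequence, the weights $\pi_L(r,b)$ converge for all $(r,b)\in R\times B$. Call the limit $\pi$. By (4.11), each point has only finitely many possible partners, so no mass escapes to infinity. Since $\kappa\to1$, the marginals of $\pi$ are the counting measures on $R$ and $B$.

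Any finitely many edges $(r_i,b_i)$ of $\pi$ are edges of $\pi_L$ for all large $L$ in the subsequence. By optimality,
$$\sum_i|r_i-b_i|^L\le\sum_i|r_i-b_{i+1}|^L .$$
Taking $L$th roots and letting $L\to\infty$ shows that the support of $\pi$ satisfies (2.1).

This support is a locally finite bipartite graph. Every vertex carries total weight one, so any finite set of points of one colour has at least as many neighbours as elements. By Theorem A.1, the graph contains a perfect matching. It is altruistic by Lemma 2.1, and its edges obey (4.11). ∎

## 5. Discussion

Together with the one-dimensional results of Holroyd, Janson and Wästlund (2022), Theorems 1.3–1.5 settle the existence of altruistic Poisson matchings in every dimension, for one and for two colours. In both two-colour arguments, a long edge determines a level set of the potential with a wide gap along its boundary. For $d\ge3$, Poisson fluctuations are rarely large enough to account for the points in that gap. In the plane, a gap much wider than the logarithm of the scale has to be accounted for by a mean displacement, and the shift keeps this displacement small near the origin.

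We have not decided whether a planar two-colour altruistic matching can be translation-invariant. The result of Huesmann, Mattesini and Otto (2023) for finite exponents suggests that it cannot. Our large-scale limit says nothing about edges of logarithmic length, so it does not settle this, nor does it identify the slowest possible growth in Theorem 1.3. We also have not shown that the matchings of Theorems 1.4 and 1.5 can be chosen as deterministic equivariant functions of the points.

## Appendix A. Background

The first result is the theorem of Hall (1948), applied to each side of the graph and combined with the Schröder–Bernstein construction.

**Theorem A.1.** *A locally finite bipartite graph has a perfect matching if every finite set of vertices on either side has at least as many neighbours as elements.*

The second is the theorem of Leighton and Shor (1989), in the form given by García Trillos and Slepčev (2015, Theorem 1.1).

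**Theorem A.2.** *There is a constant $C$ with the following property. Except on an event of probability $O(N^{-2})$, the empirical distribution of $N$ independent uniform points in $[0,1]^2$ has a coupling with the uniform distribution that moves no point by more than $CN^{-1/2}(\log N)^{3/4}$.*

A locally Lipschitz function $\psi$ on $\mathbb R^2$ is *absolutely minimizing* if $\operatorname{Lip}(\psi|_{\overline V})=\operatorname{Lip}(\psi|_{\partial V})$ for every bounded open set $V$. Such functions are viscosity solutions of $\Delta_\infty\psi=0$; see Jensen (1993) and Aronsson, Crandall and Juutinen (2004). The third result is the interior estimate of Evans and Savin (2008) for these solutions, after rescaling.

**Theorem A.3.** *There are constants $\alpha>0$ and $C$ such that every absolutely minimizing function $\psi$ on $\mathbb R^2$ is continuously differentiable and satisfies*
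$$|\nabla\psi(x)-\nabla\psi(0)|\le C\,\frac{|x|^\alpha}{\rho^{1+\alpha}}\ \sup_{\mathbb B(0,\rho)}|\psi-\psi(0)|,\qquad|x|\le\rho/2 .$$

## Appendix B. Poisson fluctuations inside contours

The following estimate is a Poisson version of the coarse-graining bound of Chalker (1983) and Fisher, Fröhlich and Spencer (1984) for the random field Ising model. The method is theirs. We give the proof because the Poisson variables are not sub-Gaussian.

Let $\mathcal A_m$ be the family of finite sets $A\subset\mathbb Z^d$ with the following property. There is a connected set $\Gamma\ni0$ of $m$ sites that contains both ends of every nearest-neighbour pair separated by $A$.

**Lemma B.1.** *Let $d\ge3$ and $\beta>0$. Let $\xi_q$, $q\in\mathbb Z^d$, be independent, each distributed as the difference of two independent Poisson variables of mean $v$. Put $\xi(A)=\sum_{q\in A}\xi_q$. Then*
$$\mathbb P\big(|\xi(A)|\ge\beta mv\ \text{ for some }m\ge1\text{ and some }A\in\mathcal A_m\big)\le Ce^{-cv},$$
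*where $c$ and $C$ depend only on $d$ and $\beta$.*

*Proof.* We may assume that $v$ is large. For $k\ge0$, partition $\mathbb Z^d$ into blocks of side $2^k$. For $A\in\mathcal A_m$, let $A_k$ be the union of the blocks in which $A$ occupies more than half of the sites. Thus $A_0=A$.

*Sizes.* Let $Q$ be a block, or a union of two blocks that share a face. The discrete Poincaré inequality bounds $\min\{\#(A\cap Q),\#(Q\setminus A)\}$ by $C2^k$ times the number of nearest-neighbour pairs in $Q$ separated by $A$. There are at most $dm$ separated pairs in total. Summing over single blocks gives
$$\#(A_k\triangle A_{k+1})\le\#(A_k\triangle A)+\#(A_{k+1}\triangle A)\le C2^km . \tag{B.1}$$

Call two blocks that share a face a *boundary pair* if exactly one of them lies in $A_k$. By the same inequality, their union contains at least $c2^{k(d-1)}$ separated pairs. Since $d\ge3$, there are at most $Cm4^{-k}$ boundary pairs. In particular, $A_k$ is empty when $4^k>Cm$.

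*Entropy.* The finite set $A_k$ is determined by its boundary pairs. Each boundary pair contains a site of $\Gamma$, and it is determined by that site and one of $2d$ directions.

Suppose that there are $p$ boundary pairs. Choose one site of $\Gamma$ in each, and order these sites along a walk of at most $2m$ steps that starts at $0$ and covers $\Gamma$. Their successive increments form a vector in $\mathbb Z^{dp}$ of $\ell^1$-norm at most $2dm$. For $0<\theta\le1$, the number of such vectors is at most
$$e^{2dm\theta}\Big(\sum_{i\in\mathbb Z}e^{-\theta|i|}\Big)^{dp}\le e^{2dm\theta}(3/\theta)^{dp}.$$
Take $\theta=4^{-k}$ and use $p\le Cm4^{-k}$. As $A$ ranges over $\mathcal A_m$, the number of possible pairs $(A_k,A_{k+1})$ is then at most
$$\exp\big(C(k+1)\,4^{-k}m\big). \tag{B.2}$$

*Chaining.* Put $y_k=\beta(1-2^{-1/4})\,2^{-k/4}mv$, so that $\sum_{k\ge0}y_k=\beta mv$. If $|\xi(A)|\ge\beta mv$, then $|\xi(A_k)-\xi(A_{k+1})|\ge y_k$ for some $k$ with $4^k\le Cm$.

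For $|\theta|\le1$ we have $\mathbb E\,e^{\theta\xi_q}=e^{2v(\cosh\theta-1)}\le e^{2v\theta^2}$. Let $\theta$ be a small constant times $2^{-5k/4}$. For a fixed pair $(A_k,A_{k+1})$, the bound (B.1) gives
$$\mathbb P\big(|\xi(A_k)-\xi(A_{k+1})|\ge y_k\big)\le2\exp\big(-\theta y_k+Cv2^km\theta^2\big)\le2\exp\big(-cv\,2^{-3k/2}m\big).$$

For large $v$, the exponent here is at least twice the one in (B.2) in absolute value, for every $k$. Moreover, $2^{-3k/2}m\ge cm^{1/4}$ when $4^k\le Cm$. The probability in the lemma is therefore at most
$$\sum_{m\ge1}C\log(m+1)\,\exp\big(-cv\,m^{1/4}\big)\le Ce^{-cv}.\qquad∎$$
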